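# The least corrective action that prevents a spike in a noisy excitable system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much corrective action is needed to prevent the noise-induced spikes of an excitable phase model, such as the Adler system, when the controller reacts with a delay and measures with noise. For weak noise we prove that no causal method can spend, per prevented spike, a total pulse amplitude smaller than $\epsilon_*=D\sqrt{\pi/\lambda}\,\exp[\lambda t_R+\operatorname{arcsinh}(\lambda\rho)]$. Here $D$ is the noise amplitude, $\lambda$ the instability rate of the threshold, $t_R$ the reaction time and $\rho$ the relative measurement noise. With pulses of a fixed size $\epsilon$ of order $D$, at least $1/\operatorname{erf}(\sqrt\pi\,\epsilon/2\epsilon_*)$ pulses per spike are needed. We construct a slave system that attains both bounds.

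---

Avoiding an unwanted event with as little intervention as possible is one of the basic aims of control. It matters particularly for excitable systems, such as neurons and heart cells. In them a perturbation that crosses a threshold releases a large spike, and any stimulus given to stop it is itself a disturbance.

The methods of Ott, Grebogi and Yorke [1] and of Pyragas [2] stabilize periodic orbits with small corrections. For spikes, Ciszak, Mirasso, Toral and Calvo [3] introduced the predict-prevent method. A slave, coupled to the master in Voss's anticipated synchronization scheme [4], fires first and triggers a pulse that cancels the spike of the master. They showed, numerically and with a circuit, that this outperforms a trigger placed on the master. The method was later applied to white-noise forcing [5] and to extreme desynchronization events [6]. Related schemes use data-driven predictors [7–9] or delayed feedback [10]. These works assess particular controllers. General theories exist for bounded disturbances [11], for the exponent of the escape rate [12,13] and for the information a controller needs [14]. To our knowledge, none gives the least corrective action per prevented spike.

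In this paper we find that quantity, including its numerical constant, in the weak-noise limit. We prove a lower bound for every causal controller and attain it with an explicit slave. The parts of the slave are classical: a Kalman–Bucy filter [15] followed by a predictor [16], an account of the pulses still in transit [17], and impulses triggered by a threshold [18]. What is new is the bound, and the proof that these parts reach it in the nonlinear system.

We consider a master $x$ and its measurement $z$,

$$dx=f(x)\,dt+D\,dW-dA,\qquad A(t)=\sum_{t_k\le t}\epsilon_k, \tag{1}$$

$$dz=x\,dt+\rho D\,dV, \tag{2}$$

where $W$ and $V$ are independent Wiener processes and $\rho\ge0$. The function $f$ is smooth and $2\pi$-periodic, with positive mean. It has exactly two zeros per period, both simple: the rest state $x_-$ and the threshold $x_+\in(x_-,x_-+2\pi)$, with $\lambda=f'(x_+)>0$. We do not reduce $x$ modulo $2\pi$, and we use the same names for the translates of these points. The Adler system [19] studied in [3] has $f=\mu-\cos x$ with $0<\mu<1$, and $\lambda=\sqrt{1-\mu^2}$.

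A controller is any rule, possibly random, that determines $A(t)$ from the measurement up to time $t-t_R$, with $t_R>0$. The pulses may have any sign and size. This includes every slave system, whatever its coupling, internal noise or recovery time.

A spike is a passage from one rest state to the next on the right, and a back slip is a passage to the next on the left. A pulse is taken to visit the points it jumps over. Let $R$ and $R_b$ be the mean rates of spikes and back slips, $N$ the mean rate of pulses, and $J<\infty$ the mean of $\sum_k|\epsilon_k|$ per unit time. Long-time means are taken along any sequence of times for which they exist. We write $R_0$ for $R-R_b$ without control. It equals the free spike rate up to an exponentially small relative error.

The noise-free case shows what is at stake. Suppose a kick leaves the Adler system a distance $u_0$ beyond the threshold. The distance then grows according to

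$$\cot\frac{u(t)}2=\Big(\cot\frac{u_0}2+\frac\mu\lambda\Big)e^{-\lambda t}-\frac\mu\lambda. \tag{3}$$

No pulse can act before $t_R$, and waiting only increases $u$. The least total amplitude is therefore $u(t_R)$. For the values $\mu=0.95$ and kick $0.64$ of [3], this is $0.0067$, $0.0092$ and $0.0126$ at $t_R=1,2,3$. The slave of [3] needed $0.0307$, $0.0426$ and $0.0597$.

With noise, the controller cannot tell which approaches to the threshold will end in a spike. Acting early wastes pulses on false alarms, and acting late requires large ones. To state the optimal compromise, define

$$\epsilon_*=D\sqrt{\frac\pi\lambda}\;e^{\lambda t_R}\Big(\lambda\rho+\sqrt{1+\lambda^2\rho^2}\Big),\qquad g(\epsilon)=\operatorname{erf}\Big(\frac{\sqrt\pi\,|\epsilon|}{2\epsilon_*}\Big), \tag{4}$$

and let $G$ be the mean of $\sum_k g(\epsilon_k)$ per unit time. Our main result has two parts, both for fixed $f$, $t_R$ and $\rho$.

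**(A)** *There is a function $\delta(D)$, tending to zero with $D$, such that every controller satisfies*

$$R\ \ge\ R_0-G-\delta(D)\,(R_0+J/D). \tag{5}$$

**(B)** *For every $a>0$ and $\eta>0$ there is a slave controller, with all pulses equal to $\epsilon=aD$, such that for all small enough $D$*

$$R+R_b\le\eta R_0,\qquad N\le(1+\eta)\,R_0/g(\epsilon). \tag{6}$$

Hence the least number of pulses of size $\epsilon=aD$ per prevented spike tends to $1/g(\epsilon)$. This is $1.27$ for $\epsilon=\epsilon_*$ and $1.01$ for $\epsilon=2\epsilon_*$. Switching the slave on with a given probability traces out the whole optimal trade-off, the line $R=R_0-gN$.

Moreover $g(\epsilon)\le|\epsilon|/\epsilon_*$, and the ratio of the two sides tends to one as $a\to0$. The least total amplitude per prevented spike, over all controllers, is therefore $\epsilon_*[1+o(1)]$. Measurement noise costs exactly as much as an extra reaction time $\lambda^{-1}\operatorname{arcsinh}(\lambda\rho)$.

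We now derive these statements. Put $S=R_0+J/D$. The positive constants $C$ and $c$ depend only on $f$, $t_R$ and $\rho$, and in the proof of (B) also on $a$. The symbol $o(\cdot)$ refers to $D\to0$ with all auxiliary parameters fixed, uniformly over controllers. A bar denotes a long-time average.

Our starting point is a balance equation. Let $U=-\int f\,dx$ be the tilted potential. For a bounded periodic $h\ge0$, define $\chi_h$ by

$$\chi_h'(x)=\frac2{D^2}\int_{-\infty}^x e^{2[U(x)-U(y)]/D^2}h(y)\,dy. \tag{7}$$

This derivative is periodic, and $f\chi_h'+\frac12D^2\chi_h''=h$. As in the usual verification argument of ergodic control [20], Itô's formula gives

$$\overline{\mathbb E\,h(x)}=(R-R_b)\int_0^{2\pi}\chi_h'\,dx+\Gamma_h, \tag{8}$$

where $\Gamma_h$ is the mean of $\sum_k[\chi_h(x(t_k^-))-\chi_h(x(t_k))]$ per unit time.

Taking $h=1$ and no pulses shows that $Q=R_0\chi_1$ increases by one per period. This function is the mean-passage-time phase of [21]. We call the decrease of $Q$ at a pulse the *gain* of that pulse, and write $\Gamma$ for the mean gain per unit time. Then (8) becomes

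$$R-R_b=R_0-\Gamma. \tag{9}$$

The exponent in (7) is largest at $x=x_+$, $y=x_-$. Laplace's method gives $R_0\simeq(2\pi)^{-1}\sqrt{\lambda|f'(x_-)|}\,e^{-2[U(x_+)-U(x_-)]/D^2}$ and

$$\sup_x\big|DQ'(x)-\varphi(d(x))\big|\to0,\qquad \varphi(X)=\sqrt{\lambda/\pi}\;e^{-\lambda X^2}. \tag{10}$$

Here $d(x)$ is the distance to the nearest threshold in units of $D$. A gain is thus at most $C|\epsilon|/D$ in absolute value, and $|R-R_b|\le CS$.

The same identity limits where the controlled system can be. Let $w(y)=\exp\{2[\max_{x\ge y}U(x)-U(y)]/D^2\}$. Since $U$ drops by a fixed amount per period, (7) gives $\max\chi_h'\le CD^{-2}\int_0^{2\pi}hw\,dx$. Since the maxima of $U$ are nondegenerate, $\int_y^\infty e^{2[U(x)-U(y)]/D^2}dx\le CDw(y)$. Exchanging the order of integration then gives $\int_0^{2\pi}\chi_h'\,dx\le CD^{-1}\int_0^{2\pi}hw\,dx$. Inserting both bounds in (8),

$$\overline{\mathbb E\,h(x)}\le\frac{CS}{D}\int_0^{2\pi}hw\,dx. \tag{11}$$

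From now on we use scaled variables about a threshold, $X=(x-x_+)/D$ and $dZ=X\,dt+\rho\,dV$. A pulse has scaled size $|\epsilon|/D$. The drift $F(X)=f(x_++DX)/D$ has Lipschitz constant $\Lambda=\max|f'|$, and $|F(X)-\lambda X|\le CDX^2$.

The *free path* $X^\circ$ started at time $t$ begins at $X(t)$ and feels the same noise, but no pulses. If the scaled sizes of the pulses in $[t,t+L]$ add up to at most $B$, Gronwall's inequality gives on that interval

$$|X-X^\circ|\le Be^{\Lambda L}. \tag{12}$$

We next show that the threshold is rarely approached quickly. Let $\mathcal H_{r,L}$ be the event that the free path started at $t$ comes within $r$ of a threshold by time $t+L$. For all $r\ge0$ and $L\ge1$,

$$\overline{\Pr}[\mathcal H_{r,L}]\le CSL\,e^{Cr^2}. \tag{13}$$

For fixed $r$, $L$ and $\eta>0$ there is an $M$ such that, for small $D$,

$$\overline{\Pr}[\mathcal H_{r,L},\ d(x(t))\ge M]\le\eta S. \tag{14}$$

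Furthermore, for a path started at a rest state, $\mathcal H_{r,L}$ has probability $o(R_0)$.

To see this, let $\psi(X)$ be the probability that the free path from $X$ enters $[-r,r]$ within time $L$. Free paths keep their order, so $\psi$ is nondecreasing for $X<0$ and nonincreasing for $X>0$. The free motion is reversible with respect to $m(dX)=e^{2[U(x_+)-U(x)]/D^2}dX$. The density of $m$ is at most $e^{\Lambda X^2}$, and for $x\ge x_-$ it is at least $w$.

A path starting between two thresholds must approach one of those two first, and we take each in turn as origin. Starting points with $x\ge x_-$ are covered by (11). For $x\le x_-$ we use monotonicity. The unit interval $I$ of $X$ to the right of the rest state has $m(I)\ge c/R_0$, so at these points $\psi\le CR_0\int_I\psi\,dm$. The same bound holds at the rest state $x_-+2\pi$, with $I$ on its left. For small $D$ both intervals lie in $|X|\ge M$. The left side of (14) is therefore at most $CS\int_{|X|\ge M}\psi\,dm$.

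Once in $[-r,r]$, the path stays in $[-r',r']$ for a unit time with probability at least $c$, where $r'=(r+1)e^\Lambda$. Combining this with reversibility,

$$\begin{aligned}\int_{|X|\ge M}\psi\,dm&\le C\int_0^{L+1}ds\int_{|X|\le r'}m(dX)\,\Pr\nolimits_X\big[|X^\circ(s)|\ge M\big]\\&\le CL\,e^{Cr^2}\,\Pr\Big[\big(r'+\max_{[0,L+1]}|W|\big)e^{\Lambda(L+1)}\ge M\Big].\end{aligned}$$

Taking $M=0$ proves (13), and taking $M$ large proves the other two statements.

Near the threshold the dynamics can be linearized. Fix the whole history up to time $t$, with $d(x(t))\le M$, and let the pulses in $[t,t+L]$ have total scaled size at most $B$. The *linear model* is obtained by replacing $F(X)$ with $\lambda X$ while keeping the rule of the controller. By Girsanov's theorem [22], the relative entropy of the two laws is $\frac12\mathbb E\int(F-\lambda X)^2ds=O(D^2)$. By Pinsker's inequality all probabilities change by $o(1)$. Since (11) gives $\overline{\Pr}[d\le M]=O(S)$, the replacement changes time averages of bounded quantities by $o(S)$.

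The free linear model is reversible with respect to $e^{\lambda X^2}dX$. Let $\mathbf m$ be the corresponding stationary measure on paths defined for all times, with the measurement noise and any independent clock included. Given $X(0)$, the past and the future are independent copies of the linear model. Hence almost every path satisfies $X(-s)\sim\alpha e^{\lambda s}$ as $s\to\infty$, with $\alpha\neq0$. By the preceding argument, the paths that enter $[-r,r]$ during a given bounded interval have finite measure.

Let $\mathcal E$ be an event for the free path started at $t$, defined about a threshold, that forces $|X^\circ|\le r$ at some time in $[t,t+L]$. We discard distant starting points by (14), apply (11) to the others, and linearize. Because $w=1$ just to the right of a threshold, the result is

$$\overline{\Pr}[\mathcal E\text{ about some threshold}]\le CS\int_{\mathcal E}e^{-\lambda\max(X(t),0)^2}d\mathbf m+o(S). \tag{15}$$

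We can now compute what one pulse achieves. In the linear model the pulses shift $X$ and $Z$ by known amounts. Induction over intervals of length $t_R$ shows that they are functions of the history and of the pulse-free measurement, so the Kalman–Bucy theorem [15,22] applies. Given the history up to $t$ and the measurement up to $t+s$, the state $X(t+s)$ is Gaussian. Its variance solves $\dot p=1+2\lambda p-p^2/\rho^2$ with $p(0)=0$:

$$p(s)=\frac1{\kappa\coth\kappa s-\lambda},\qquad\kappa=\sqrt{\lambda^2+\rho^{-2}}. \tag{16}$$

It increases to $\rho^2(\kappa+\lambda)$. For $\rho=0$ we have $p=0$.

A pulse ordered at $t+s$ finds, a time $t_R$ later, a Gaussian state with some mean $\hat Y$ and with variance $e^{2\lambda t_R}p+(e^{2\lambda t_R}-1)/2\lambda$. By continuity this also holds when the order is given at a stopping time. Replacing $DQ'$ by $\varphi$, the mean gain of a pulse $\epsilon=aD$ is

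$$\Phi\Big(\frac{\hat Y}\sigma\Big)-\Phi\Big(\frac{\hat Y-a}\sigma\Big),\qquad\sigma(s)^2=e^{2\lambda t_R}\Big[p(s)+\frac1{2\lambda}\Big], \tag{17}$$

where $\Phi$ is the standard normal distribution function. For $a<0$ this is negative. For $a>0$ it is largest at $\hat Y=a/2$, where it equals $\operatorname{erf}(a/2\sqrt2\sigma)$. As $s$ grows, $\sigma$ increases to $\sigma_\infty=\epsilon_*/(\sqrt{2\pi}D)$, and this maximum decreases to $g(\epsilon)$.

To prove (A), fix $\eta\in(0,1)$. Since erf is concave on the positive axis, there is an $L_0\ge1$ such that (17) is at most $(1+\eta)g(\epsilon)$ for every pulse acting after $t+L_0$. Put $L=L_0/\eta$ and $B=L/\eta$. Choose $r_0>0$ with $\varphi(r_0)\le\eta$, and put $r=r_0+Be^{\Lambda L}$. Finally choose $M$ so that the left side of (14) is at most $\eta S/B$. We cut time into windows of length $L$, with a uniformly random origin, and sort the pulses into four classes.

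(i) *The pulse that first brings the total scaled size in its window above $B$, and all later pulses of that window.* Apply Itô's formula to $Q$ from just before that pulse to the end of the window. We have $|Q(x)-Q(x')|\le1+|x-x'|/2\pi$, and $f$ is bounded. So the mean gain is at most $CL$ times the probability that the class is not empty, plus the mean of $\sum|\epsilon_k|$ in the window. By Markov's inequality, the contribution to $\Gamma$ is at most $C(L/B+D)J/D\le C\eta S$.

(ii) *The remaining pulses in the first $L_0$ time units of a window.* Since the origin is random, they contribute at most $C(L_0/L)J/D\le C\eta S$.

(iii) *The remaining pulses in windows that start with $d\ge M$.* If $\mathcal H_{r,L}$ does not occur, (12) shows that they act where $d\ge r_0$. By (10) they then contribute at most $2\eta J/D$. If it does occur, their gain is at most $CB$, and the choice of $M$ bounds their contribution by $C\eta S$.

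(iv) *All other pulses.* We stop the controller just before class (i) and pass to the linear model. The total gain and $\sum g(\epsilon_k)$ in a window are then bounded by $CB$. Linearizing, replacing $DQ'$ by $\varphi$ and returning to the true model therefore cost $o(S)$. By the choice of $L_0$, the contribution is at most $(1+\eta)G+o(S)$.

Since $G\le J/\epsilon_*\le CS$, the four classes give $\Gamma\le G+C\eta S+o(S)$. As $\eta$ is arbitrary and $R_b\ge0$, Eq. (9) yields (5).

Equation (17) also tells us how to build the slave: it should order a pulse when the anticipated state is half a pulse beyond the threshold. We may assume $\rho>0$. If $\rho=0$, the controller can add a little noise of its own, and $g$ is continuous in $\rho$.

The controller has parameters $T$, $M$, $L$, $n$ and $\ell\ge\max(T,2)$, and consults a Poisson clock of unit rate. It acts in *episodes*, and it ignores a tick if an episode began less than $\ell+L+t_R$ earlier. At any other tick $t$ it makes two tests.

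The first test requires the mean reading $[z(t)-z(t-T)]/T$ to lie within $MD$ of a threshold, which is then taken as origin. For the second test the controller runs the slave

$$dy=\lambda y\,ds+K(s)\,(dZ-y\,ds)-dA/D,\qquad K(s)=p(s)/\rho^2, \tag{18}$$

on the stored measurement. The slave starts from $y=0$ at time $t-\ell$, and $s$ is the time elapsed since then. Its coupling $K(s)$ saturates at $\kappa+\lambda$. Its anticipating output, which includes the pulses in transit, is

$$Y(t')=e^{\lambda t_R}y(t')-a\sum_{t'<t_k\le t'+t_R}e^{\lambda(t'+t_R-t_k)}. \tag{19}$$

The second test requires $Y(t)\le0$.

If both tests are passed, an episode begins. For a time $L$ the slave keeps running, and a pulse $\epsilon=aD$ is ordered whenever $Y$ reaches $a/2$, up to a total of $n$ pulses. The output $Y$ is continuous, except that each order lowers it to $-a/2$.

To prove (B), we first show that episodes are rare. Because the clock is Poisson, the rate of ticks with a given property is the time average of its probability. At a tick that is not ignored, the path has been free for a time $\ell$. Let $\Delta$ be the least value of $d$ during $[t-T,t]$ on the free path started at $t-T$. The first test can be passed only if $\Delta\le M+\rho|\xi|/\sqrt T$, where $\xi$ is a standard Gaussian variable independent of $\Delta$. By (13), for any integer $r\ge M$ the episodes with $\Delta>r$ have rate at most

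$$CST\sum_{j\ge r}\exp\Big[C(j+1)^2-\frac{T(j-M)^2}{2\rho^2}\Big].$$

We fix $T\ge1$ so large that the series converges; this choice does not depend on $M$. Using (13) again for $\Delta\le r$, the total rate of episodes is at most $C_MS$, with $C_M$ independent of $L$, $n$ and $\ell$.

Let $\beta>0$ be small. Call an episode *regular* if $x(t-\ell)$ lies to the left of a threshold, at scaled distance at most $\beta e^{\kappa\ell}$. For the irregular episodes with $\Delta\le r$ we use (15), starting the free path at $t-\ell$. As $\ell\to\infty$, the paths with $\alpha<0$ become regular, because $\kappa>\lambda$. The paths with $\alpha>0$ receive a vanishing weight. By dominated convergence we can choose $r$, and then $\ell$, so that irregular episodes have rate at most $\eta S/n$ for small $D$.

For a regular episode we condition on the history at $t-\ell$ and use the linear model until $t+L+t_R$. With probability $1-o(1)$, the first test selects the nearby threshold. The exact conditional mean of $X$ obeys (18), but starts from $X(t-\ell)$. It therefore differs from $y$ by

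$$X(t-\ell)\exp\int_0^s[\lambda-K(s')]\,ds',$$

and the exponential is at most $Ce^{-\kappa s}$. Thus $|\hat Y-Y|\le C\beta$ throughout the episode.

Write $g=g(aD)$, and take $\beta$ so small that these $C\beta$ terms are below $a/2$ and $g/2$. By (17), every pulse of the episode has mean gain at least $g-C\beta$. The pulses of irregular episodes have nonnegative gain and rate at most $\eta S$. Hence

$$\Gamma\ge(g-C\beta)(N-\eta S)-o(S). \tag{20}$$

Regular episodes also prevent the spike. The quantity $q=\Phi(\hat Y/\sigma)$ is the conditional mean of $\Phi(\sqrt{2\lambda}X)$ a time $t_R$ later. Since $\Phi(\sqrt{2\lambda}X)$ is harmonic for the linear model, $q$ is a martingale except for downward jumps (17) at the orders. It lies in $[0,1]$, so the jumps have mean sum at most one. The mean number of pulses is then at most $2/g$, and all $n$ pulses are used with probability at most $2/gn$. Until that happens, $\hat Y\le a$.

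Itô's formula for $q^2$ bounds the mean quadratic variation of the martingale part by $3$. This variation accumulates at the rate $[e^{\lambda t_R}\rho K(s)\Phi'(\hat Y/\sigma)/\sigma]^2$. While $-b\le\hat Y\le a$, that rate exceeds some $c_b>0$ independent of $\ell$. Since $\mathbb Eq$ does not increase, its final value is at most its average over the episode:

$$\mathbb E\,q(t+L)\le\Phi(-b/\sigma_\infty)+\frac3{c_bL}+\frac2{gn}. \tag{21}$$

We choose $b$, $L$ and $n$ so that the right side is at most $\beta$.

Say that a regular episode *fails* if $x$ touches a rest state during $[t-\ell,t+L+t_R]$, or if the first rest state reached afterwards lies to the right of its threshold. The first possibility has probability $o(1)$. For the second, the free probability of exit to the right is proportional to $\int_{x_-}^xe^{2U/D^2}dy$ and equals $\Phi(\sqrt{2\lambda}X)+o(1)$. Later pulses push to the left and can only lower it. By (21), failed episodes have rate at most $\beta C_MS+o(S)$.

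It remains to count the passages, that is, the spikes and back slips. Each passage begins with a last visit to its departure state and contains a first *arrival* at a threshold. The passages during which an irregular or failed episode begins have rate at most $\eta S+\beta C_MS+o(S)$. In any other passage, no episode begins before the arrival. Such an episode would be regular and would not fail, so it would concern the threshold to the right of the departure state and would return the system to that state.

Let $\tau\ge1$ be a further parameter. Call a passage *fast* if its arrival comes within $L_1=2\tau+2\ell+L+t_R+1$ of its departure. The total scaled size of the pulses in such a time is bounded. By (12) and the statement after (14), a visit to a rest state is followed by an arrival within $L_1+1$ with conditional probability $o(R_0)$. Applying this at successive visits bounds the mean number of fast passages beginning in a unit interval by a geometric series. Their rate is therefore $o(R_0)$.

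For the remaining passages, a unit interval contains at most one arrival; call the interval $[0,1]$. From time $-2\tau-\ell$ until the arrival, the path is free and keeps one sign. No tick in $[-2\tau,-\tau]$ is ignored, and none passes both tests. We bound this event with (15).

The paths with a zero in $[0,1]$ have finite $\mathbf m$-measure. For large $\tau$, all of them except a set of measure $\eta$ satisfy $|X(-s)|\ge s$ for every $s\ge\tau$. The positive ones have weight at most $e^{-\lambda\tau^2}$. For the negative ones, there is a tick in $[-2\tau,-\tau]$ with probability $1-e^{-\tau}$.

At the first such tick, $y$ is an integral of the past $dZ$ against a nonnegative kernel. By (18), this kernel is at most $Ce^{-\kappa s}$ at lag $s$, and at least $c$ for lags below one, uniformly in $\ell$. So $y$ is at most $-c\tau$ plus a centred Gaussian variable of bounded variance. For large $\tau$ the second test is thus passed outside a set of measure $\eta$. With $\tau$ fixed, the same holds for the first test once $M$ is large. These passages therefore have rate at most $C\eta S+o(S)$.

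The parameters can be chosen in the order $T$, $\tau$, $M$, then $\beta\le\min(\eta,\eta/C_M)$, then $b$, $L$, $n$, and finally $r$ and $\ell$. For small $D$ the estimates above give

$$R+R_b\le C\eta S,\qquad gN\le R_0+C\eta S, \tag{22}$$

the second by (9) and (20). Here $S=R_0+aN$ is finite, since an episode has at most $n$ pulses. For small $\eta$ the second inequality gives $S\le CR_0$. After renaming $\eta$, (22) is (6).

In conclusion, we have found the least corrective action with which the noise-induced spikes of an excitable phase model can be prevented, and a predict-prevent controller that achieves it. The cost per spike is proportional to the noise amplitude. By comparison, a pulse smaller than $2\pi$ has gain at most one, so a scheme whose amplitude $\epsilon$ does not shrink with the noise spends at least $\epsilon$ per prevented spike. That exceeds the optimum by a factor growing at least as $1/D$. Our results concern the limit $D\to0$ at fixed $t_R$ and $\rho$, and we have not estimated the rate of convergence. The lower bound allows a recovery time between pulses, whereas the optimal slave uses none within an episode. The optimum with a prescribed recovery time, and the extension to excitable systems with several variables, remain open.

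---

[1] E. Ott, C. Grebogi, J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[2] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[3] M. Ciszak, C. R. Mirasso, R. Toral, O. Calvo, Phys. Rev. E **79**, 046203 (2009); arXiv:0807.2415.

[4] H. U. Voss, Phys. Rev. E **61**, 5115 (2000).

[5] C. Mayol, C. R. Mirasso, R. Toral, arXiv:1201.1152.

[6] J. Zamora-Munt, C. R. Mirasso, R. Toral, arXiv:1310.3661.

[7] S. Bialonski, G. Ansmann, H. Kantz, arXiv:1510.02263.

[8] V. Pyragas, K. Pyragas, arXiv:2002.09279.

[9] N. Zolman, S. Mokbel, S. E. Otto, S. L. Brunton, arXiv:2606.05618.

[10] M. Farazmand, arXiv:1911.05292.

[11] R. Capeáns, M. A. F. Sanjuán, arXiv:2105.03351.

[12] P. Dupuis, H. J. Kushner, SIAM J. Control Optim. **27**, 432 (1989).

[13] V. N. Smelyanskiy, M. I. Dykman, Phys. Rev. E **55**, 2516 (1997).

[14] M. P. Leighton, J. M. Betancourt, T. Emonet, B. B. Machta, M. C. Abbott, arXiv:2607.16639.

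[15] R. E. Kalman, R. S. Bucy, J. Basic Eng. **83**, 95 (1961).

[16] D. L. Kleinman, IEEE Trans. Autom. Control **14**, 524 (1969).

[17] Z. Artstein, IEEE Trans. Autom. Control **27**, 869 (1982).

[18] K. J. Åström, B. M. Bernhardsson, in *Proc. 41st IEEE Conference on Decision and Control* (2002).

[19] R. Adler, Proc. IRE **34**, 351 (1946).

[20] A. Jack, M. Zervos, J. Appl. Math. Stoch. Anal. **2006**, 82538 (2006).

[21] J. T. C. Schwabedal, A. Pikovsky, arXiv:1006.3173.

[22] R. S. Liptser, A. N. Shiryaev, *Statistics of Random Processes*, 2nd ed. (Springer, Berlin, 2001).
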